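\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{nota}{\medskip\noindent{\sc Notations}. }{\par\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}. }{\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\esse}{\mathbb{S}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\id}{\mathbf{1}}

\begin{document}
\title{Lyapunov exponents of twisting dynamics and the gap between
the Green bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a locally minimizing measure of a twist map or of a Tonelli flow,
M.-C.~Arnaud used the gap between the two Green bundles to compute the sum of
the positive Lyapunov exponents and to bound the smallest one from below. We
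derive her four theorems from one elementary matrix identity, which also gives
all the properties of the Green bundles that we need. Maps and flows are treated
together, and zero exponents need no special treatment. For twist maps we also
obtain a sharp lower bound.
\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a short and self-contained proof of the four theorems of
\cite{A1}. They concern two kinds of symplectic dynamics $(\varphi_t)$ on a
cotangent bundle $T^*M$, where $M$ is a closed Riemannian manifold of
dimension $d$.
\begin{enumerate}
\item[--] {\em Tonelli flows} ($t\in\R$). The Hamiltonian $H$ is $C^2$ and
superlinear in the fibers, and its fiberwise Hessian $H_{pp}$ is positive
definite.
\item[--] {\em Twist maps} ($t\in\Z$, $\varphi_t=f^t$, $M=\T^d$). A lift
$(q,p)\mapsto(Q,P)$ of $f$ is given by $p=-\Phi_1(q,Q)$ and $P=\Phi_2(q,Q)$.
The function $\Phi$ is $C^2$ and invariant under the diagonal action of $\Z^d$,
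and $\Phi_{12}$ is uniformly negative definite as a quadratic form.
\end{enumerate}
We fix an ergodic Borel probability measure $\mu$ with support $K$. For a flow,
we assume that the orbits in $K$ have no conjugate points. For a map, we assume
that they are locally minimizing: each finite segment is a local minimum, with
fixed ends, of the action $\sum\Phi(q_n,q_{n+1})$. We take $K$ to be compact.
This is automatic for a flow, since $K$ lies in an energy level.

Let $V$ be the vertical bundle. For $x\in K$ and $t\ne0$, the space
$G_t(x)=D\varphi_t\,V(\varphi_{-t}x)$ is the graph of a symmetric map $S_t(x)$.
The {\em Green bundles} $G_\pm=\lim_{t\to\pm\infty}G_t$ are the graphs of
symmetric maps $\U$ (for $G_+$) and $\esse$ (for $G_-$), with $\esse\le\U$.
When no exponent vanishes, they are the unstable and stable Oseledets bundles.
These facts are proved in section~\ref{sGreen}.

We write $\Lambda(\mu)$ for the sum of the positive exponents, counted with
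multiplicity, and $\lambda(\mu)$ for the smallest of them. If $A$ is positive
semi-definite, $q_+(A)$ is its smallest positive eigenvalue, with $q_+(0)=0$.
Finally, $C$ is any upper bound for $\|S_1-S_{-1}\|$ on $K$.

\begin{thm}\label{T1}
For a Tonelli flow,
$$\Lambda(\mu)=\frac12\int{\rm tr}\big(H_{pp}(\U-\esse)\big)\,d\mu.$$
\end{thm}

\begin{thm}\label{T2}
For a twist map,
$$\Lambda(\mu)=\frac12\int\log
\frac{\det(\U-S_{-1})}{\det(\esse-S_{-1})}\,d\mu.$$
\end{thm}

So a small gap forces small exponents. The main point of \cite{A1} is the
converse, which fails for general symplectic dynamics.

\begin{thm}\label{T3}
For a Tonelli flow, if $\mu$ has a non-zero exponent,
$$\lambda(\mu)\ge\frac12\int q_+(H_{pp})\,q_+(\U-\esse)\,d\mu.$$
\end{thm}

\begin{thm}\label{T4}
For a twist map, if $\mu$ has a non-zero exponent,
$$\lambda(\mu)\ge\frac12\int\log\Big(1+\frac1C\,q_+(\U-\esse)\Big)\,d\mu.$$
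This also holds when $K$ is not compact, provided that $C$ is finite and
$\log\|Df\|$ is integrable (so that the exponents are defined).
\end{thm}

Let us compare our proof with the earlier ones. In \cite{A1}, maps and flows
are treated separately, and the position of the Green bundles in the Oseledets
splitting is quoted from earlier work (see \cite{A2}). Theorem~\ref{T4} is
proved there when no exponent vanishes. The cocycle is made block diagonal in a
symplectic frame built from $(\U-\esse)^{-1/2}$, and since this frame may be
unbounded, a recurrence argument is needed to come back to the original norm.
Zero exponents are allowed in \cite{A3} (with slightly different norms; see also
the survey \cite{A4}). There the same proof is run after a symplectic reduction
and a study of the reduced Green bundles.

We use no change of frame, no recurrence argument and no reduction, because we
never invert $\U-\esse$. Our tool is the formula for the image of a graph,
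lemma~\ref{Ltransport}. Applied to the spaces $G_t$, it constructs the Green
bundles and locates them in the Oseledets splitting. Applied to $G_-$ and $G_+$,
it gives by subtraction the growth of the quadratic form $\U-\esse$ along $G_+$.
We obtain one equality and one inequality for each time step $t>0$. The choice
$t=1$ gives theorems \ref{T2} and \ref{T4}, and the limit $t\to0$ gives theorems
\ref{T1} and \ref{T3}. The only results that we quote are the ergodic theorems
of Birkhoff and Oseledets.

Several ingredients come from earlier work. The Green bundles are due to Green
\cite{Gr}, and in our settings to Contreras--Iturriaga \cite{CI} and
Bialy--MacKay \cite{BM}; the positivity argument of subsection~\ref{ssTwist}
is from \cite{BM}. Lemma~\ref{Ltransport} is a form of the classical Riccati
relation (see \cite{AP}), and special cases of it appear in \cite{A1,A3}.
Theorem~\ref{T1} extends a formula of Freire and Ma\~n\'e \cite{FM}, and the
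comparison of determinants in section~\ref{sSum} is the one made for maps in
\cite{A1}. The use of $\U-\esse$ as a Lyapunov function is Arnaud's idea for
flows \cite[\S4.1]{A1}; for the general method of monotone quadratic forms, see
Wojtkowski \cite{W}. When $\U-\esse$ is invertible, lemma~\ref{Lheight} is
equivalent to the identity reached in \cite[\S4.2]{A1} through the change of
frame. What we add is its direct derivation in any rank, the reduction of the
whole proof to one lemma, and a sharp form of theorem~\ref{T4}
(proposition~\ref{Psharp}).

\section{The Green bundles}\label{sGreen}

\begin{nota}
The metric and its Levi-Civita connection identify the tangent space of $T^*M$
at $x=(q,p)$ with $T_qM\times T_qM$. Then $V(x)=\{0\}\times T_qM$ and
$$\omega\big((\xi,\eta),(\xi',\eta')\big)
=\langle\xi,\eta'\rangle-\langle\eta,\xi'\rangle.$$
On $\T^d$ we use the flat metric. The graph $\{(\xi,P\xi)\}$ of a linear map $P$
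is Lagrangian exactly when $P$ is symmetric. A star denotes the adjoint, and
$P<P'$ means that $P'-P$ is positive definite. We write $x_t=\varphi_t(x)$, and
we call $(\xi_t,\eta_t)=D\varphi_t(x)(\xi_0,\eta_0)$ an {\em infinitesimal
orbit}.
\end{nota}

\subsection{The image of a graph}

Since $D\varphi_t(x)$ is symplectic, we can write
$$D\varphi_t(x)=\begin{pmatrix}a_t&b_t\\ c_t&d_t\end{pmatrix},\qquad
D\varphi_{-t}(x_t)=\begin{pmatrix}d_t^*&-b_t^*\\ -c_t^*&a_t^*\end{pmatrix}.$$
In particular $b_{-t}(x_t)=-b_t(x)^*$. An orbit has {\em no conjugate points}
if $b_t$ is invertible at each of its points for every $t\neq0$. In that case
the Lagrangian space $G_{-t}(x)=\{\xi_t=0\}$ is the graph of
$S_{-t}(x)=-b_t^{-1}a_t$, and every infinitesimal orbit satisfies
\begin{equation}\label{Ebasic}
\xi_t=b_t\big(\eta_0-S_{-t}(x)\xi_0\big),\qquad
\xi_0=b_t^*\big(S_t(x_t)\xi_t-\eta_t\big).
\end{equation}
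The second relation is the first one, written at $x_t$ for the time $-t$.

\begin{lemma}\label{Ltransport}
Suppose that the orbit of $x$ has no conjugate points, that $t\ne0$, and that
$D\varphi_t(x)$ maps the graph of $P$ onto the graph of $P'$. Then
$P-S_{-t}(x)$ is invertible and
$$\big(P-S_{-t}(x)\big)^{-1}=b_t^*\big(S_t(x_t)-P'\big)b_t.$$
\end{lemma}

\begin{proof}
Put $\eta_0=P\xi_0$ and $\eta_t=P'\xi_t$ in (\ref{Ebasic}), and substitute the
first relation into the second.
\end{proof}

In the next two subsections we check that, in both settings, the orbits in $K$
have no conjugate points and
\begin{equation}\label{Eorder}
S_{-s}<S_t\quad\text{on $K$, for all }s,t>0.
\end{equation}

\subsection{Tonelli Hamiltonians}

The absence of conjugate points is our hypothesis. In a chart, the linearized
Hamilton equations give $a_t=\id+o(1)$ and $b_t=tH_{pp}+o(t)$, locally
uniformly in $x$. Changing the horizontal space only adds to $S_t(x)$ a term
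that does not depend on $t$. Hence
\begin{equation}\label{Esmall}
tS_t\longrightarrow H_{pp}^{-1}\quad\text{uniformly on $K$ as }t\to0^\pm.
\end{equation}
So (\ref{Eorder}) holds for small $s$ and $t$. Moreover $S_t-S_{-s}$ is always
invertible, because a vector of $G_t\cap G_{-s}$ is vertical at the two times
$-t$ and $s$. By continuity in $(s,t)$, it is positive definite for all $s,t>0$.

\subsection{Twist maps}\label{ssTwist}

Let $(q_n)$ be the projection of a lift of the orbit of $x\in K$. For a finitely
supported sequence $\zeta=(\zeta_n)_{n\in\Z}$ in $\R^d$, put
$$\eta_n^-=\Phi_{21}\zeta_{n-1}+\Phi_{22}\zeta_n,\qquad
\eta_n^+=-\Phi_{11}\zeta_n-\Phi_{12}\zeta_{n+1},$$
the derivatives being taken at $(q_{n-1},q_n)$ and at $(q_n,q_{n+1})$
respectively. By the definition of $f$, the only vector above $\zeta_n$ that
$Df$ sends above $\zeta_{n+1}$ is $(\zeta_n,\eta_n^+)$, and its image is
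$(\zeta_{n+1},\eta_{n+1}^-)$. The Hessian of the action maps $\zeta$ to the
sequence of jumps $(\eta_n^--\eta_n^+)$, so local minimality gives
$$\Qc(\zeta)=\sum_n\langle\zeta_n,\eta_n^--\eta_n^+\rangle\ge0.$$
If $\Qc(\zeta)=0$, then $\zeta$ is in the kernel of this semi-definite form and
all the jumps vanish. Thus $(\zeta_n,\eta_n^+)$ is an infinitesimal orbit that
is zero for large $n$, and $\zeta=0$. So $\Qc$ is positive definite.

Suppose that an infinitesimal orbit has $\xi_0=\xi_t=0$ with $t\ge1$. Take
$\zeta_n=\xi_n$ on $[0,t]$ and $\zeta_n=0$ elsewhere. Then $\Qc(\zeta)=0$, hence
$\xi_1=0$ and $\eta_0=\eta_0^+=0$. So there are no conjugate points.

Now let $\xi\neq0$. Let $\zeta$ be the projection of the infinitesimal orbit of
$(\xi,S_t\xi)$ on $[-t,0]$, the projection of that of $(\xi,S_{-s}\xi)$ on
$[0,s]$, and zero elsewhere. As $\zeta_{-t}=\zeta_s=0$, only the jump at $0$
contributes, and $\langle\xi,(S_t-S_{-s})\xi\rangle=\Qc(\zeta)>0$. This is
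(\ref{Eorder}).

\subsection{Green bundles and Oseledets bundles}

We now treat the two settings together. Each $S_t$ is continuous on $K$, so we
can take $C$ finite.

\begin{prop}\label{PGreen}
The limits $\U=\lim_{t\to+\infty}S_t$ and $\esse=\lim_{t\to+\infty}S_{-t}$ exist
on $K$, and $S_{-t}<\esse\le\U<S_t$ for all $t>0$. Their graphs $G_+$ and $G_-$
are measurable invariant Lagrangian bundles. An infinitesimal orbit lies in
$G_-$ if $\xi_t\to0$ as $t\to+\infty$, and in $G_+$ if $\xi_t\to0$ as
$t\to-\infty$.
\end{prop}

\begin{proof}
By definition, $D\varphi_tG_r(x)=G_{r+t}(x_t)$. For $s$ and $t$ of the same
sign, lemma~\ref{Ltransport} therefore gives
\begin{equation}\label{Emono}
\big(S_{-t-s}(x)-S_{-t}(x)\big)^{-1}=b_t^*\big(S_t(x_t)-S_{-s}(x_t)\big)b_t.
\end{equation}
By (\ref{Eorder}), the right side is positive definite if $s,t>0$ and negative
definite if $s,t<0$. So $S_{-t}$ is strictly increasing and $S_t$ is strictly
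decreasing for $t>0$. Together with (\ref{Eorder}), this gives the limits and
their order. Letting $r\to\pm\infty$ gives the invariance.

Take $s=1$ and $t\ge1$ in (\ref{Emono}). Both differences lie between $0$ and
$C\,\id$, so $C^{-1}\id\le C\,b_t^*b_t$, that is, $\|b_t^{-1}\|\le C$. Since
$b_{-t}(x_t)=-b_t(x)^*$, this bound holds for all $|t|\ge1$. Then
(\ref{Ebasic}) gives $\|\eta_0-S_{-t}(x)\xi_0\|\le C\|\xi_t\|$, and we let
$t\to\pm\infty$.
\end{proof}

By Oseledets' theorem \cite{O}, at almost every point the tangent space has an
invariant measurable splitting $\bigoplus E_\chi$ such that
$\frac1t\log\|D\varphi_tv\|\to\chi$ as $t\to\pm\infty$ for every non-zero
$v\in E_\chi$. Let $E^s$, $E^c$, $E^u$ be the sums of the $E_\chi$ with
$\chi<0$, $\chi=0$, $\chi>0$.

As $\omega$ is bounded and invariant, $\omega(E_\chi,E_{\chi'})=0$ unless
$\chi+\chi'=0$. Being non-degenerate, $\omega$ thus puts $E_\chi$ and
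$E_{-\chi}$ in duality. So the exponents are symmetric about $0$, and the
$\omega$-orthogonal spaces of $E^s$ and $E^u$ are $E^s\oplus E^c$ and
$E^u\oplus E^c$. Proposition~\ref{PGreen} gives $E^s\subset G_-$ and
$E^u\subset G_+$. Passing to the $\omega$-orthogonal spaces, we obtain
\begin{equation}\label{Eincl}
E^s\subset G_-\subset E^s\oplus E^c,\qquad E^u\subset G_+\subset E^u\oplus E^c.
\end{equation}

\begin{nota}
We put $\Delta=\U-\esse$ and $X_t=\esse-S_{-t}$ for $t\neq0$. By
proposition~\ref{PGreen}, $0\le\Delta\le C\,\id$, $X_t>0$ for $t>0$, and
$\|X_1\|\le C$. For a flow, $\esse$ is bounded on $K$, so (\ref{Esmall}) gives
\begin{equation}\label{EX}
tX_t\longrightarrow H_{pp}^{-1}\quad\text{uniformly on $K$ as }t\to0^+.
\end{equation}
\end{nota}

\section{The sum of the positive exponents}\label{sSum}

\begin{prop}\label{Psum}
For every time $t>0$,
$$2t\Lambda(\mu)=\int\log\det\big(\id+X_t^{-1}\Delta\big)\,d\mu.$$
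\end{prop}

\begin{proof}
By (\ref{Eincl}), the exponents of the cocycle restricted to $G_\pm$ add up to
$\pm\Lambda(\mu)$. By Oseledets' theorem, this sum is the growth rate of the
determinant of the restricted cocycle. Since $\U$ and $\esse$ are bounded, we
may compute it in the coordinate $\xi$. By (\ref{Ebasic}), the map
$\xi_0\mapsto\xi_t$ is $b_t(X_t+\Delta)$ on $G_+$ and $b_tX_t$ on $G_-$. Like
$D\varphi_t$, these maps and their inverses are bounded on $K$. Birkhoff's
theorem gives
$$t\Lambda(\mu)=\int\log|\det\big(b_t(X_t+\Delta)\big)|\,d\mu,\qquad
-t\Lambda(\mu)=\int\log|\det(b_tX_t)|\,d\mu,$$
and we take the difference.
\end{proof}

\begin{proof}[Proof of theorems \ref{T1} and \ref{T2}]
Theorem~\ref{T2} is the case $t=1$. For a flow, (\ref{EX}) shows that
$\frac1t\log\det(\id+X_t^{-1}\Delta)$ converges uniformly to
${\rm tr}(H_{pp}\Delta)$ as $t\to0^+$. This gives theorem~\ref{T1}.
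\end{proof}

\begin{remk}
By compactness, $X_1\ge S_{-2}-S_{-1}\ge c\,\id$ on $K$ for some $c>0$. In both
settings we thus get the upper bound
$\Lambda(\mu)\le\frac d{2c}\int\|\U-\esse\|\,d\mu$ in terms of the mean distance
between the Green bundles.
\end{remk}

\section{Lower bounds for the smallest positive exponent}\label{sLower}

\subsection{Growth of the height}

The {\em height} of an infinitesimal orbit contained in $G_+$ is
$$h_t=\langle\xi_t,\Delta(x_t)\xi_t\rangle.$$
It satisfies $0\le h_t\le C\|\xi_t\|^2$, and it vanishes only if the
infinitesimal orbit also lies in $G_-$.

\begin{lemma}\label{Lheight}
For every $t\ne0$, with $\Delta$ and $X_t$ evaluated at $x$,
$$h_t=h_0+\langle\Delta\xi_0,X_t^{-1}\Delta\xi_0\rangle.$$
\end{lemma}

\begin{proof}
Write $X=X_t(x)$. Apply lemma~\ref{Ltransport} to $G_-$ and to $G_+$, and
subtract:
$$b_t^*\Delta(x_t)b_t=X^{-1}-(X+\Delta)^{-1}.$$
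By (\ref{Ebasic}), $\xi_t=b_t(X+\Delta)\xi_0$. So $h_t$ is the value at $\xi_0$
of the quadratic form
\[(X+\Delta)X^{-1}(X+\Delta)-(X+\Delta)=\Delta+\Delta X^{-1}\Delta.\qedhere\]
\end{proof}

\begin{prop}\label{Plower}
If $\mu$ has a non-zero exponent, then for every time $t>0$,
$$2t\lambda(\mu)\ge\int\log\Big(1+\frac{q_+(\Delta)}{\|X_t\|}\Big)\,d\mu.$$
\end{prop}

\begin{proof}
Call the integrand $g$. It is non-negative, so its Birkhoff averages under
$\varphi_t$ converge almost everywhere to a function $\bar g$ with the same
integral (this does not require $\varphi_t$ to be ergodic).

We have $X_t^{-1}\ge\|X_t\|^{-1}\id$ and $\Delta^2\ge q_+(\Delta)\Delta$. Hence
lemma~\ref{Lheight} gives $h_t\ge e^{g(x)}h_0$, and by iteration
\begin{equation}\label{Egrowth}
C\|\xi_{nt}\|^2\ \ge\ h_{nt}\ \ge\ h_0\exp\sum_{k=0}^{n-1}g(x_{kt}).
\end{equation}
Start from a non-zero vector of $E_{\lambda(\mu)}(x)$. By (\ref{Eincl}), it
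belongs to $G_+$ and not to $G_-$, so $h_0>0$. Taking logarithms in
(\ref{Egrowth}), dividing by $n$ and letting $n\to\infty$, we get
$2t\lambda(\mu)\ge\bar g(x)$ for almost every $x$. It remains to integrate.
\end{proof}

\begin{proof}[Proof of theorems \ref{T3} and \ref{T4}]
For theorem~\ref{T4}, take $t=1$ and use $\|X_1\|\le C$. Section~\ref{sSum}
plays no part here, and compactness has served only to make $C$ finite and to
apply Oseledets' theorem. This justifies the last sentence of the statement.

For a flow, (\ref{EX}) shows that $1/(t\|X_t\|)$ converges uniformly to
$\|H_{pp}^{-1}\|^{-1}=q_+(H_{pp})$ as $t\to0^+$. Hence $g/t$ converges uniformly
to $q_+(H_{pp})q_+(\Delta)$, and theorem~\ref{T3} follows.
\end{proof}

\subsection{Twist maps: a sharp bound}

The four theorems are now proved. As a complement, we use lemma~\ref{Lheight} in
both directions of time. Note that $q_+(\Delta)<C$, because
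$\Delta<S_1-S_{-1}$.

\begin{prop}\label{Psharp}
Under the hypotheses of theorem~\ref{T4},
$$\lambda(\mu)\ge\frac12\int\log
\frac{C+q_+(\U-\esse)}{C-q_+(\U-\esse)}\,d\mu,$$
and equality can occur with any prescribed value $\lambda(\mu)>0$.
\end{prop}

Since $\frac{1+r}{1-r}\ge(1+r)^2$ for $0\le r<1$, this bound is at least twice
that of theorem~\ref{T4}.

\begin{proof}
Take a non-zero infinitesimal orbit in $E_{\lambda(\mu)}$, so that all its
heights are positive. We work at the point $x_n$ and write $h=h_n$. Let $w$ be
the orthogonal projection of $\xi_n$ onto the range of $\Delta$. Then
$h=\langle w,\Delta\xi_n\rangle=\langle w,\Delta w\rangle\ge q_+(\Delta)\|w\|^2$.
The numbers $\alpha=\langle w,X_1w\rangle$ and
$\beta=\langle w,(S_1-\U)w\rangle$ are positive, and
$$\alpha+\beta+h=\langle w,(S_1-S_{-1})w\rangle\le Ch/q_+(\Delta).$$
For $Y>0$, the Cauchy--Schwarz inequality gives
$\langle\Delta\xi_n,Y^{-1}\Delta\xi_n\rangle\ge h^2/\langle w,Yw\rangle$. With
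$Y=X_1$ and $Y=-X_{-1}=S_1-\esse$, lemma~\ref{Lheight} yields
$$h_{n+1}\ge h+\frac{h^2}\alpha,\qquad
h_{n-1}\le h-\frac{h^2}{\beta+h}=\frac{h\beta}{\beta+h}.$$
By the convexity of $r\mapsto\log(1+h/r)$,
$$\frac{h_{n+1}}{h_{n-1}}\ge\Big(1+\frac h\alpha\Big)\Big(1+\frac h\beta\Big)
\ge\Big(1+\frac{2h}{\alpha+\beta}\Big)^2
\ge\Big(\frac{C+q_+(\Delta)}{C-q_+(\Delta)}\Big)^2.$$
Multiply these inequalities for $n=1,\dots,N$. The left side becomes
$h_{N+1}h_N/(h_1h_0)$, whose exponential growth rate is at most $4\lambda(\mu)$.
Birkhoff's theorem gives the bound.

For the case of equality, let $\ell>0$, $d=1$ and
$\Phi(q,Q)=\frac12(Q-q)^2+W(q)$, where $W$ is periodic, attains its minimum at
$0$, and has $W''(0)=2\cosh\ell-2$. Let $\mu$ be the Dirac mass at the
minimizing fixed point $(0,0)$. There $b_1=1$, $S_1-S_{-1}=2\cosh\ell$, and $Df$
has eigenvalues $e^{\pm\ell}$. By (\ref{Ebasic}), $\U-S_{-1}=e^\ell$ and
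$\esse-S_{-1}=e^{-\ell}$, so $\Delta=2\sinh\ell$. With $C=2\cosh\ell$, both
sides of the inequality equal $\ell$.
\end{proof}

\end{document}
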